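\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\si}{\operatorname{si}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Graphic flats of logarithmic rank in connected regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35; Secondary 05C40, 05D10}
\keywords{Unavoidable flats, regular matroids, connected matroids}

\begin{document}

\begin{abstract}
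This paper proves that every $2$-connected regular matroid of rank $r$ has a $2$-connected graphic flat of rank $\Omega(\log r)$, and that this flat can be made to contain any given element. The order of the bound is best possible, even for cographic matroids.
\end{abstract}
\maketitle

\section{Introduction}

A Ramsey-type theorem guarantees a structured part of a large object, and it raises the question of how large that part must be. For example, Fox, Loh, and Sudakov~\cite{FLS}, improving on Erd\H{o}s, Saks, and S\'os~\cite{ESS}, showed that, for fixed $t\geq 4$, the largest induced tree guaranteed in a connected $K_t$-free graph on $n$ vertices has order $\Theta(\log n)$.

The matroid counterpart of an induced subgraph is a flat. Unavoidable flats were found by Geelen and Kroeker~\cite{GK} over prime fields, by Geelen, Kroeker, and Nelson~\cite{GKN} over all finite fields, and by Ge~\cite{GeU} in the absence of a fixed uniform minor. The flats in these results need not be $2$-connected. For regular matroids, Ge~\cite[Theorem~1.3]{Ge} showed that $2$-connectivity can be retained.

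\begin{theorem}\label{thm:Ge}
For each positive integer $k$, all $2$-connected regular matroids of sufficiently large rank have a $2$-connected graphic flat of rank at least $k$.
\end{theorem}

Let $\rho(k)$ be the least integer such that rank at least $\rho(k)$ suffices. The proof in~\cite{Ge} starts from the Ramsey-type theorems of Allred, Ding, and Oporowski~\cite{ADO} and of Ge and Oxley~\cite{GO} and then exponentiates twice, so the bound it gives is at least triply exponential. We know of no better bound in the literature. Our main result determines the order of $\log\rho(k)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that, for every integer $k\geq 4$,
\[
2^{k/4}\leq \rho(k)\leq A^k .
\]
\end{theorem}

Thus the largest $2$-connected graphic flat guaranteed in rank $r$ has rank $\Theta(\log r)$. It also follows that the threshold for the explicit list of unavoidable flats in~\cite[Theorem~1.4]{Ge} is at most exponential in the corresponding threshold for graphs. We do not determine the best base of the exponential, and we make no attempt to optimize $A$. The upper bound comes from the following stronger statement.

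\begin{theorem}\label{thm:rooted}
There is an absolute constant $A$ with the following property. Let $e$ be an element of a simple $2$-connected regular matroid $M$, and let $X$ be a nonempty subset of $E(M)-\{e\}$. Then $M$ has a $2$-connected graphic flat that contains $e$, meets $X$, and has rank at least $1+\log_A(2|X|)$.
\end{theorem}

No such result holds for two prescribed elements; see Section~\ref{sec:main}.

We prove a weighted form of Theorem~\ref{thm:rooted} by induction. The basic step, introduced in Section~\ref{sec:splits}, passes to a flat with a $2$-separation whose far side carries a constant fraction of the weight. This gains one unit of rank at the cost of a constant factor. The main obstacle is that a flat meeting the triangle of a $3$-sum in one point may miss almost all of the weight beyond that triangle. In Section~\ref{sec:cover}, we show that this can happen for at most one of the three points. This allows us to reduce to a single graphic or cographic matroid with light pieces attached along triangles. These two cases rest on two lemmas about graphs, which are proved in Section~\ref{sec:graphs} and applied in Section~\ref{sec:3con}.

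From~\cite{Ge} we take the enlarged-wheel replacement theorem and the idea of grouping a Seymour decomposition into a star. We also use a theorem of Ge, Oxley, and Singh~\cite{GOS}, and the description of cographic flats by cycle contraction from~\cite{GO}. The rooted induction and the tree-like lower-bound construction are modeled on those for induced trees in~\cite{ESS,FLS}.

\section{Preliminaries}\label{sec:prelim}

Terminology follows~\cite{Oxl}. Except for contractions, and until Section~\ref{sec:main}, matroids are simple and binary. We identify such a matroid with a set of \emph{points}, that is, nonzero vectors over $\GF(2)$, and write $\spn{X}$ for the span of $X$. A \emph{triangle} is a set of three points with sum zero. A subspace meets a triangle in zero, one, or three points. A single point counts as $2$-connected. The closure and the components of a $2$-connected set and of a flat, respectively, are $2$-connected flats.

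\subsection{Sums and star decompositions}
The following facts are standard; see~\cite[Sections~7.1, 8.3, 9.3, 11.4, and~13.1]{Oxl}.

\begin{proposition}\label{prop:sums}
Let $X$ and $Y$ be matroids of rank at least two.
\begin{enumerate}[(i)]
\item Suppose that $X$ and $Y$ are $2$-connected, $X\cap Y=\{p\}$, and $\spn X\cap\spn Y=\spn p$. Then the parallel connection $X\cup Y$ and the $2$-sum $(X\cup Y)-p$ are $2$-connected of rank $r(X)+r(Y)-1$. Each is graphic, or regular, exactly when both $X$ and $Y$ are. The union of a flat of $X$ and a flat of $Y$, both containing $p$, is a flat of $X\cup Y$. Every $2$-separation of a $2$-connected matroid expresses that matroid in one of these two forms.
\item Suppose that $X\cap Y$ is a triangle $T$ and $\spn X\cap\spn Y=\spn T$. If $X$ and $Y$ are regular, so is $X\cup Y$. If they are graphic, then $X\cup Y$ is the cycle matroid of the graph obtained by gluing their graphs along $T$.
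\item $X$ is $3$-connected if and only if it is not covered by two proper subspaces of $\spn X$ whose intersection has dimension at most one.
\end{enumerate}
\end{proposition}

Let $M$ be a $3$-connected regular matroid. A \emph{star decomposition} of $M$ consists of subspaces $V_0,V_1,\dots,V_k$ of $\spn M$, each of dimension at least three, and distinct triangles $T_1,\dots,T_k$, not necessarily contained in $M$, such that
\begin{enumerate}[(i)]
\item $M\subseteq V_0\cup\dots\cup V_k$, and $V_i\cap V_0=\spn{T_i}$ for all $i\geq1$;
\item the images of $V_1,\dots,V_k$ in $\spn M/V_0$ form a direct sum; and
\item $M\cup T_1\cup\dots\cup T_k$ is regular.
\end{enumerate}
Its \emph{center} is $J=(M\cap V_0)\cup T_1\cup\dots\cup T_k$, and its \emph{leaves} are the matroids $N_i=(M\cap V_i)\cup T_i$. By counting dimensions, $J$ spans $V_0$ and $N_i$ spans $V_i$. When $k=1$, the center and the leaf play symmetric roles, and we call $(J,N_1;T_1)$ a \emph{triangle separation} of $M$.

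\begin{lemma}\label{lem:star}
In a star decomposition of $M$, the center and the leaves are $3$-connected. If $F_0$ is a flat of $J$, and $F_i$ is a flat of $N_i$ with $F_i\cap T_i=F_0\cap T_i$ for each $i\geq 1$, then $(F_0\cup\dots\cup F_k)\cap M$ is a flat of $M$.
\end{lemma}

\begin{proof}
Suppose that two subspaces cover $J$ as in Proposition~\ref{prop:sums}(iii). Each $T_i$ lies in one of them. Adding $V_i$ to that one, for every $i$, gives two proper subspaces that cover $M$ and have the same intersection, a contradiction. Each leaf is the center of a triangle separation, so it too is $3$-connected. The last assertion holds because $\spn{F_0\cup\dots\cup F_k}$ meets each $V_i$ in $\spn{F_i}$.
\end{proof}

\begin{lemma}\label{lem:triad}
Let $\{p,q,s\}$ be a triangle in a $3$-connected matroid $N$ of rank at least three. Then either $N-\{q,s\}$ is $2$-connected, or $N$ has an element $f$ such that $N-\{q,s,f\}$ is a $2$-connected hyperplane containing $p$.
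\end{lemma}

\begin{proof}
The set $N-\{q,s\}$ spans $N$. Let $H$ be its component containing $p$, and suppose that the remainder $D$ is nonempty. The subspaces $\spn D$ and $\spn{H\cup q}$ cover $N$ and meet in dimension at most one, and the first is proper. Hence $H\cup q$ spans $N$. Thus $H$ is a hyperplane and $|D|=1$.
\end{proof}

\subsection{Decomposition theorems}
In the above language, Seymour's theorem~\cite{Sey} gives the following.

\begin{theorem}\label{thm:Seymour}
A $3$-connected regular matroid with no triangle separation is graphic, cographic, or isomorphic to $R_{10}$.
\end{theorem}

A \emph{core} in a graph is a set of vertices that is a singleton or induces a $2$-edge-connected subgraph. The next result is the existence of nonseparating ear decompositions, due to Mondshein~\cite{Mon} and to Cheriyan and Maheshwari~\cite{CM}. We use the form in~\cite[Theorem~10 and Lemma~12]{Sch}.

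\begin{theorem}\label{thm:ears}
Let $xy$ be an edge of a simple $3$-connected graph $G$. There are cores $\{y\}=B_0\subset B_1\subset\dots\subset B_k=V(G)-x$ such that each $S_t=V(G)-B_t$ induces a connected graph and, for $1\leq t\leq k$,
\begin{enumerate}[(i)]
\item every vertex of $B_t-B_{t-1}$ has a neighbor in $S_t$; and
\item $B_t-B_{t-1}$ is a single vertex, or it induces a path that is joined to $B_{t-1}$ by exactly two edges, one at each end.
\end{enumerate}
\end{theorem}

\subsection{Graphic flats}
The first result below follows by applying~\cite[Corollary~1.4]{GOS} to the closure of a smallest circuit through the two elements.

\begin{theorem}\label{thm:ladder}
Every two elements of a $2$-connected regular matroid lie in a $2$-connected graphic flat.
\end{theorem}

An \emph{enlarged wheel} is a graph consisting of a cycle, the \emph{rim}, and one further vertex, which is joined by \emph{spokes} to at least two vertices of the rim. The next result is~\cite[Theorem~4.7]{Ge}.

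\begin{theorem}\label{thm:wheel}
Let $T=\{p,q,s\}$ be a triangle in a $3$-connected regular matroid $N$ of rank at least three. Then some flat of $N$ is the cycle matroid of an enlarged wheel in which $p$ is a rim edge and $q$ and $s$ are spokes.
\end{theorem}

We call this flat a \emph{wheel at $p$}. Its rim is a flat of $N$ that meets $T$ only in $p$.

\section{Splits in matroids}\label{sec:splits}

Let $\eps\leq 10^{-3}$ be a positive absolute constant, to be specified in Section~\ref{sec:graphic}. Fix an integer $A\geq\max\{5^{15},4/\eps\}$. A \emph{weighting} $\omega$ of a matroid $M$ assigns a nonnegative real number to each element. Points outside $M$ have weight zero, and $\omega(S)$ is the total weight of $S$. For $e\in M$, let
\[
\val(M,e)=\max\ \omega(f)\,A^{r(F)-1},
\]
the maximum being over all $2$-connected graphic flats $F$ containing $e$ and all $f\in F-e$. Our aim is the following.

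\begin{theorem}\label{thm:weighted}
If $M$ is a $2$-connected regular matroid of rank at least two, then $\val(M,e)\geq 2\,\omega(M-e)$ for every element $e$ and every weighting $\omega$.
\end{theorem}

In the rest of this section and in Sections~\ref{sec:cover} and~\ref{sec:3con}, we let $(M,e,\omega)$ be a counterexample with $r(M)$ a minimum. We may assume that $\omega(e)=0$ and $\omega(M)=1$, so $\val(M,e)<2$.

A \emph{split} is a triple $(X,Y,p)$ as in Proposition~\ref{prop:sums}(i) such that $e\in X$, the set $(X\cup Y)-p$ is contained in $M$, and $(X\cup Y)\cap M$ is a flat of $M$. We allow $p=e$. The \emph{weight} of the split is $\omega(Y-p)$.

\begin{lemma}\label{lem:split}
If $(X,Y,p)$ is a split and $F$ is a $2$-connected graphic flat of $X$ containing $e$ and $p$, then $A^{r(F)-1}\omega(Y-p)<1$. Moreover, every split has weight less than $\eps/4$, and every element has weight less than $\eps/2$.
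\end{lemma}

\begin{proof}
The matroid $Y$ is regular and $r(Y)<r(M)$, so $\val(Y,p)\geq2\omega(Y-p)$. Let $F'$ attain this value. Then $(F\cup F')\cap M$ is a $2$-connected graphic flat of $M$ of rank $r(F)+r(F')-1$. Hence $2>\val(M,e)\geq 2A^{r(F)-1}\omega(Y-p)$. By Theorem~\ref{thm:ladder}, we can choose $F$ of rank at least two, so $\omega(Y-p)<1/A$. The same theorem gives $A\,\omega(f)<2$ for every element $f$.
\end{proof}

\subsection{Reduction to the $3$-connected case}

\begin{lemma}\label{lem:3con}
The matroid $M$ is $3$-connected and has rank at least three.
\end{lemma}

\begin{proof}
As all weights are small, $M$ is not a triangle, so $r(M)\geq3$. Suppose that $M$ is the parallel connection or $2$-sum of $X$ and $Y$ at $p$, where $e\in X$. If $p=e$, then $(X,Y,e)$ or $(Y,X,e)$ is a split of weight at least $1/2$. Thus $p\neq e$. Weight $X$ by setting $\omega'(p)=\omega(Y)$ and $\omega'=\omega$ elsewhere. By minimality, $X$ has a $2$-connected graphic flat $F$ containing $e$ and an element $f$ with $\omega'(f)A^{r(F)-1}\geq2$. If $p\notin F$, then $F$ is a flat of $M$, a contradiction.

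Hence $p\in F$. By Theorem~\ref{thm:ladder} and Proposition~\ref{prop:sums}(i), we can extend $F$ into $Y$ to obtain a $2$-connected graphic flat of $M$ of larger rank that contains $F\cap M$. This shows that $\val(M,e)\geq 2$ unless $f=p$ and $\omega(p)<\omega(Y)/2$. In that case, $A^{r(F)-1}\omega(Y-p)\geq1$, contradicting Lemma~\ref{lem:split}.
\end{proof}

\section{The triangle-covering theorem}\label{sec:cover}

The main tool of this section is related to Tutte's theorem~\cite{Tut} that each edge of a $3$-connected graph lies in two nonseparating cycles having no other common edge; see~\cite{BC} for a version for binary matroids.

\begin{theorem}\label{thm:cover}
Let $T=\{p,q,s\}$ be a triangle in a $3$-connected regular matroid $N$. Then $N-p$ is the union of two $2$-connected flats $H_q$ and $H_s$ with $H_q\cap T=\{q\}$ and $H_s\cap T=\{s\}$.
\end{theorem}

\begin{proof}
Choose a maximal independent set $I\subseteq N-T$ such that $T$ is a triangle of $N/I$, no element of $N/I$ is parallel to $p$, and $\si(N/I)/p$ is $2$-connected. The empty set has these properties. We first show the following.

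\begin{sublemma}\label{sub:rank2}
$N/I$ has rank two.
\end{sublemma}

Suppose not. Let $N'=\si(N/I)$ and $K=\si(N'/p)$, so $K$ is $2$-connected of rank at least two. Call an element of $K$ \emph{doubled} if it comes from a triangle of $N'$ through $p$. If $K$ had a circuit of doubled elements, then contracting one element other than $p$ from all but three of the corresponding triangles would give an $F_7$-minor. Thus the doubled elements are independent.

Let $D$ be the set of elements $g$ for which $K/g$ is not $2$-connected. If $g\in D$, then $K\backslash g$ is $2$-connected. For every other $g'\in D$, the matroid $K/g'$ has no loops or coloops, so it remains disconnected when $g$ is deleted. By repeating this argument, we see that $K\backslash D$ is $2$-connected of rank $r(K)$, and so contains a circuit. Hence some element $g$ is neither doubled nor in $D$. Then $I\cup g$ contradicts the choice of $I$. Thus~\ref{sub:rank2} holds.

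\smallskip
Let $H_0=\cl(I)$, and let $D_q$ and $D_s$ be the parallel classes of $q$ and $s$ in $N/I$. Let $H_q$ be the component of the hyperplane $H_0\cup D_q$ containing $q$, and define $H_s$ similarly. Each $d\in D_q-q$ lies with $q$ in a circuit contained in $I\cup\{d,q\}$. Hence $d\in H_q$ and $d+q\in\spn{H_0\cap H_q}$. The same holds for $s$. Now $L=H_0-(H_q\cup H_s)$ is a union of components of $H_0$, and $N-L\subseteq\spn{H_0-L}\oplus\spn T$. Therefore $L$ is a separator of $N$, so $L=\emptyset$.
\end{proof}

Given a weighting of $N$, call $t\in T$ \emph{good} if $N$ has a $2$-connected flat $H$ with $H\cap T=\{t\}$ and $\omega(H-t)\geq\omega(N-T)/2$. By Theorem~\ref{thm:cover}, at least two of the three points of $T$ are good. We now return to the counterexample.

\begin{lemma}\label{lem:light}
Let $(X,Y;T)$ be a triangle separation of $M$ with $e\in X$. If $e\notin T$, then $\omega(Y-T)<\eps$. If $e\in T$, then $\omega(X-T)<\eps$ or $\omega(Y-T)<\eps$.
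\end{lemma}

\begin{proof}
Suppose that $e\notin T$. Weight $Y$ by $\omega$, and weight $X$ by putting all of the weight on $e$. Some point of $T$ is good for both. If $\omega(Y-T)\geq\eps$, the two corresponding flats form a split of weight at least $\eps/2$, a contradiction.

Now let $T=\{e,q,s\}$, and suppose that both $X-T$ and $Y-T$ have weight at least $\eps$. Let $W$ be a wheel at $e$ in $X$, with rim $C$. Suppose that $q$ and $s$ are its only spokes. Then $C\cup(Y\cap M)$ is a flat of $M$. By Lemma~\ref{lem:triad}, the component $Y'$ of $Y\cap M$ containing $e$ misses at most one element of $Y-T$. Thus $(C,Y',e)$ is a split of weight at least $\eps/2$, a contradiction. Hence $W$ has a third spoke, as does a wheel at $e$ in $Y$.

Restrict $\omega$ to $Y-T$. By minimality, $Y$ has a $2$-connected graphic flat $F$ containing $e$ and some $f\in Y-T$ with $\omega(f)A^{r(F)-1}\geq2\eps$. As $\eps A\geq1$, it suffices to find a $2$-connected graphic flat of $M$ that contains $e$ and $f$ and has rank exceeding $r(F)$. If $F\cap T=\{e\}$, then $F\cup C$ is such a flat. So assume that $T\subseteq F$.

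Suppose that $\{q,s\}$ is not a cocircuit of $F$. Glue the graphs of $F$ and $W$ along $T$, and let $z$ be the common end of $q$ and $s$. Then $z$ has a third spoke to $C$, and it has a path in $F-T$ to an end of $e$. Thus all three vertices of $T$ still lie in one block after $q$ and $s$ are deleted. It follows that $(F\cup W)\cap M$ is $2$-connected. It is graphic and has rank $r(F)+r(W)-2>r(F)$, as required.

We may therefore assume that $\{q,s\}$ is a cocircuit of $F$. Then $F-\{q,s\}$ is a $2$-connected graphic flat of rank $r(F)-1$. By symmetry, we may assume the same of the corresponding flat $F'$ of $X$. It now suffices to find a $2$-connected graphic flat of $X$ that has rank at least three and meets $T$ only in $e$, since its union with $F-\{q,s\}$ is as required. One of $C$ and $F'-\{q,s\}$ will serve unless both are triangles. In that case they are distinct, because $|W|>5=|F'|$. The plane they span does not contain $T$, since $X$ has no $F_7$-restriction. Its intersection with $X$ is the flat we need.
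\end{proof}

\begin{lemma}\label{lem:tidy}
The matroid $M$ has a star decomposition whose center $J$ contains $e$ such that
\begin{enumerate}[(i)]
\item $\omega(N_i-T_i)<\eps$ for every $i$;
\item $J$ is graphic, or $J=M^*(G)$ for a graph $G$ in which every $T_i$ is a vertex bond; and
\item $(N_i-T_i)\cup t$ is $2$-connected for every $i$ and every $t\in T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the star decompositions that have $e\in J$ and satisfy (i), one of which has no leaves, choose one with $r(J)$ a minimum. We show the following.

\begin{sublemma}\label{sub:nosep}
$J$ has no triangle separation.
\end{sublemma}

Suppose that $(J_1,J_2;T)$ is one, with $e\in J_1$. Each $T_i\neq T$ lies in exactly one of $\spn{J_1}$ and $\spn{J_2}$. Let $U_j$ be the sum of $\spn{J_j}$ and the corresponding spaces $V_i$. Let $U_0=V_i$ if $T=T_i$ for some $i$, and let $U_0=\spn T$ otherwise. Put $\mu_j=\omega(U_j-T)$. The set $M\cup T\cup T_1\cup\dots\cup T_k$ is regular by Proposition~\ref{prop:sums}(ii), so $U_1$ and $U_2+U_0$ define a triangle separation of $M$. If $e\in T$, then $\mu_1+\mu_2>1-2\eps$, and we may assume by symmetry that $\mu_1\geq\eps$. Thus, whether or not $e\in T$, Lemma~\ref{lem:light} gives $\mu_2+\mu_0<\eps$. Taking $\spn{J_1}$ as the new $V_0$, and $U_2+U_0$ as a single leaf, contradicts the choice of $J$. Hence~\ref{sub:nosep} holds.

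\smallskip
If $J\cong R_{10}$, then $J$ has no triangles, so $M=J$ and $\omega(M)<5\eps$. Thus $J$ is graphic or cographic by Theorem~\ref{thm:Seymour}. If $J=M^*(G)$ with $G$ a $3$-connected graph, then each $T_i$ is a bond of $G$. Were both of its shores to have at least two vertices, contracting each shore in turn would give a triangle separation of $J$. So (ii) holds.

Now, among the star decompositions that have $e\in J$ and satisfy (i) and (ii), choose one with $r(J)$ a maximum. Suppose that (iii) fails for $T_i=\{p,q,s\}$ and $t=p$. By Lemma~\ref{lem:triad}, $N_i$ has a hyperplane $H=N_i-\{q,s,f\}$. The triangle $T'=\{p,q+f,s+f\}$ lies in $\spn H$. Moreover, $H\cup T'\cong\si(N_i/f)$, and $K=T_i\cup T'\cup\{f\}$ is isomorphic to $M(K_4)$. Replace $V_0$ by $V_0+\spn f$ and $(V_i,T_i)$ by $(\spn H,T')$, discarding this leaf if $r(H)=2$. By Proposition~\ref{prop:sums}(ii), this is a star decomposition. It satisfies (i), and its center is a restriction of $J\cup K$.

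If $J$ is graphic, so is $J\cup K$. If $J=M^*(G)$ and $T_i$ is the bond at $v$, then $J\cup K=M^*(G')$, where $G'$ is obtained by expanding $v$ into a triangle. In $G'$, the set $T'$ and the sets $T_j$ with $j\neq i$ are vertex bonds. Passing to the new center contracts no edge of the bonds still in use. Thus (ii) is preserved, contradicting the maximality of $r(J)$.
\end{proof}

\section{Two lemmas on graphs}\label{sec:graphs}

This section is independent of the counterexample $M$.

\subsection{Cores in $3$-connected graphs}
Let $Z_1$ and $Z_2$ be disjoint cores in a graph $G$. A \emph{branch} of $(Z_1,Z_2)$ is either an edge joining $Z_1$ to $Z_2$, or a component of $G-(Z_1\cup Z_2)$ that has neighbors in both cores, taken together with all of its incident edges.

\begin{lemma}\label{lem:cores}
Let $e$ be an edge of a simple $3$-connected graph $G$. Give the vertices and edges nonnegative weights, each at most $\eta=10^{-3}$, with sum one and with $e$ of weight zero. Then there are two disjoint cores whose branches can be partitioned into two classes so that the first contains $e$ and at least one other edge, and the second has weight at least $1/40$.
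\end{lemma}

\begin{proof}
Let $e=xy$, and take $B_t$ and $S_t$ from Theorem~\ref{thm:ears}. Let $\mu(t)$ be the total weight of the vertices in $S_t$ and the edges meeting $S_t$. Then $\mu(0)\geq1-\eta$. Suppose that the lemma fails.

\begin{sublemma}\label{sub:steps}
$\mu(t-1)-\mu(t)<1/10$ for all $t\geq1$.
\end{sublemma}

Suppose otherwise, and write $B=B_{t-1}$, $S=S_t$, and $Q=B_t-B_{t-1}$. If $Q=\{v\}$, use the cores $B$ and $\{v\}$, with the edges from $v$ to $B$ as the second class. So $Q$ induces a path $v_1\dots v_m$ of weight at least $1/10-2\eta$. Choose $i$ so that both $v_1\dots v_{i-1}$ and $v_{i+1}\dots v_m$ have weight at least $1/25$.

Suppose that $x$ and $v_1$ lie in a core $Z\subseteq S\cup\{v_1,\dots,v_i\}$. Then $e$ and the edge from $v_1$ to $B$ are branches of $(B,Z)$, and $v_{i+1}\dots v_m$ lies in a third branch, which we take as the second class. Hence there is no such core, and some cut edge of $G[S\cup\{v_1,\dots,v_i\}]$ separates $x$ from $v_1$. In this graph, every edge meeting $\{v_1,\dots,v_i\}$ lies in a cycle, because $i\geq2$, the graph $G[S]$ is connected, and each $v_j$ has a neighbor in $S$. Thus a cut edge of $G[S]$ separates $x$ from all of the neighbors of $v_1,\dots,v_i$ in $S$. By symmetry, the same holds for $v_i,\dots,v_m$. Both of these cut edges separate $x$ from a neighbor of $v_i$, so the one nearer to $x$ separates $x$ from all of the neighbors of $Q$ in $S$. Let $u$ be its end farther from $x$. Then $x$ and $Q$ lie in different branches of $(B,\{u\})$, and we take the branch containing $Q$ as the second class. This contradiction proves~\ref{sub:steps}.

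\begin{sublemma}\label{sub:two}
If $e$ is a branch of two cores whose branches have total weight at least $1/20$, then there is exactly one other branch, and it is not a single edge.
\end{sublemma}

Indeed, if there are at least two other branches, we put $e$ and the lightest of them in the first class. A single edge has weight less than $1/20$. So~\ref{sub:two} holds.

\smallskip
Let $t$ and $s$ be the largest indices with $\mu(t)\geq1/10$ and $\mu(s)\geq3/10$. Every component of $G[S_t-x]$ gives a branch of $(B_t,\{x\})$. By~\ref{sub:two}, the set $S_t-x$ induces a connected graph and contains all neighbors of $x$ other than $y$. In particular, $t<k$. By~\ref{sub:steps}, we have $\mu(t)<2/10$, $s<t$, and $\mu(s)<4/10$.

Let $Z$ be the maximal core of $G[S_t]$ containing $x$. It contains all neighbors of $x$ other than $y$. Also $G[Z-x]$ is connected, since a path in $G[S_t]$ with both ends in $Z$ stays in $Z$. Each component of $G[S_s-Z]$ has a neighbor in $Z$. It also has a neighbor in $B_s$. If the component meets $B_t$, this is because $G[B_t]$ is connected. If not, it is because the component is joined to $Z$ by only one edge.

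The branches of $(B_s,Z)$ therefore have weight at least $\mu(s)-\mu(t)>1/10$. By~\ref{sub:two}, $D=S_s-Z$ induces a connected graph, and every edge leaving $Z$, other than $e$, joins $Z-x$ to $D$. There are at least two such edges. As $G[Z-x]$ and $G[D]$ are connected, some core $K\subseteq S_s-x$ contains the ends of all of these edges.

Consider the cores $\{y\}$ and $K$. The component of $G-(K\cup y)$ containing $x$ lies in $Z$, and it gives a branch containing $e$ and other edges. Every vertex of $B_s-y$ lies in one of the remaining branches, since $G[B_s]$ and $G-y$ are connected. Those branches have total weight at least $1-\mu(s)-\eta>1/2$. This contradiction completes the proof.
\end{proof}

\subsection{Subgraphs with degree constraints}
Let $G$ be a simple $2$-connected graph. Suppose that some degree-$3$ vertices, pairwise nonadjacent and with distinct neighborhoods, are designated as \emph{tripods}. For each tripod, at most one pair of its neighbors is designated as \emph{forbidden}. Let $e$ be an edge meeting no tripod.

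A subgraph $R$ is \emph{admissible} if it is $2$-connected, contains $e$, and has no tripod of degree three. It \emph{reaches} an edge if it contains that edge. It \emph{reaches} a tripod $w$ if the neighbors of $w$ can be labeled $x,y,z$ so that $R$ contains the path $xwy$, the vertex $z$ is not in $R$, and either $\{x,y\}$ is not forbidden or $z$ has no neighbor in $V(R)-\{w,x,y\}$.

\begin{lemma}\label{lem:tripods}
There is an absolute constant $d_0$ such that, given $d\geq d_0$ edges other than $e$, or $d\geq d_0$ tripods, some admissible subgraph with at least $\frac14\log_5d$ vertices reaches one of them.
\end{lemma}

\begin{proof}
A \emph{target} is one of the given edges, or the claw formed by a given tripod and its three edges. Apply the Sunflower Lemma~\cite{ER} to the pairs of ends or to the neighborhoods. We obtain $m=\Omega(d^{1/3})$ targets whose vertex sets pairwise meet in a fixed set $K$. The \emph{petal} of a target $\tau$ is the connected graph $\tau-K$. It suffices to find a suitable subgraph with at least $\log_5m-O(1)$ vertices.

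\begin{sublemma}\label{sub:kernel}
We may assume that $|K|\leq1$.
\end{sublemma}

Otherwise $K=\{x,y\}$, and the targets are claws at tripods $w_i$ with neighbors $x,y,z_i$. Let $P$ be a shortest $x$--$y$ path through $e$. At most two of the $w_i$ lie on $P$. By the choice of $P$, at most four further targets have $z_i$ on $P$. Discard these targets. The union of $P$ and the paths $xw_iy$ is admissible. It reaches $w_i$ unless $\{x,y\}$ is forbidden for $w_i$ and $z_i$ has a neighbor $c_i$ in the interior of $P$. So assume that this happens for every $i$.

By symmetry, for at least $(m-6)/2$ indices $i$, the subpath $P[x,c_i]$ contains $e$. Keep only these indices, and let $c_j$ be farthest from $x$. Take $P[x,c_j]$ together with the paths $xw_iz_ic_i$ for which $i=j$ or $c_i$ is not a tripod. This graph is admissible and avoids $y$, so it reaches $w_j$. A tripod on $P$ equals $c_i$ for at most one $i$, so the graph has at least $(m-6)/2$ vertices. Hence~\ref{sub:kernel} holds.

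\smallskip
A \emph{stage} consists of a subgraph $R$, a set $U$ of vertices with $V(R)\cap U=\{a,b\}$, and a set $\cW$ of targets. Writing $H$ for $G[U]$ with the edge $ab$ deleted if it is present, we require that
\begin{enumerate}[(a)]
\item $H+ab$ is $2$-connected;
\item $R\cup P$ is admissible for every $a$--$b$ path $P$ of $H$; and
\item each member of $\cW$ lies in $H$, its petal avoids $a$ and $b$, and none of its vertices, other than $a$ and $b$, has a neighbor in $V(R)-\{a,b\}$.
\end{enumerate}
There is a stage with $R=e=ab$, $U=V(G)$, and $|\cW|\geq m-2$. Note that if $a$ or $b$ is a tripod, then its degree in $H$ is at most two.

\begin{sublemma}\label{sub:stage}
If $n=|\cW|\geq27$, then either there is a stage with a larger graph $R$ and at least $n/5$ targets, or $H$ has at least $n/9$ internally disjoint $a$--$b$ paths.
\end{sublemma}

Suppose first that $H$ has a cut vertex $u$. Then $H-u$ has two components, one containing $a$ and the other $b$. We may assume that the first contains at least $(n-1)/2$ petals. Let the new $U$ consist of this component and $u$, add to $R$ a $u$--$b$ path through the other component, and replace $b$ by $u$. This is a stage.

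Suppose next that $H-\{a,b\}$ is disconnected. Remove from $U$ a component containing at most half of the petals. If neither $a$ nor $b$ is a tripod, add to $R$ an $a$--$b$ path through this component. If one of them is a tripod, then it now has degree one in $H$, so the preceding paragraph applies and leaves at least $(n-2)/4$ targets.

We may now assume that $H$ is $2$-connected and $H-\{a,b\}$ is connected. Let $B^a$ be the unique block of $H-a$ containing $b$. Let $L^a$ be the set of vertices of $B^a-b$ that are adjacent to $a$ or are cut vertices of $H-a$. This set is nonempty. For each $u\in L^a$, fix an $a$--$u$ path in $H$ with interior outside $B^a$, and call it an \emph{$a$-link}. Distinct $a$-links are internally disjoint, and the interior of the link to $u$ has no neighbor in $B^a-u$. A target is \emph{$a$-free} if $a\notin K$ and its petal lies in $B^a-L^a$. It is \emph{$a$-buried} if its petal avoids $B^a$. Define the same notions with $a$ and $b$ interchanged.

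Suppose that at least $n/3$ targets are $a$-free. They all lie in $B^a$. Let $a'$ be the vertex of $K$ if that vertex is in $L^a$, and let $a'$ be any vertex of $L^a$ otherwise. Add the $a$-link to $a'$ to $R$, replace $U$ by $V(B^a)$, and replace $a$ by $a'$. With the $a$-free targets, this is a stage; the choice of $a'$ ensures that (c) holds for the vertex of $K$. We may therefore assume that at least $n/3$ targets are neither $a$-free nor $b$-free.

We claim that an $a$-buried target is $b$-free. Its petal lies in a component $D$ of $H-\{a,u\}$ not containing $b$, for some $u\in L^a$. In particular, $b\notin K$. As $H-u$ is connected, $a$ has a neighbor outside $D\cup\{u,b\}$. As $H-\{a,b\}$ is connected, there is then an $a$--$u$ path avoiding $D$ and $b$. Together with $H[D\cup\{a,u\}]$, it forms a $2$-connected subgraph of $H-b$. So $D$ and all of its neighbors lie in $B^b$, whence $D$ avoids $L^b$. This proves the claim.

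Thus, for each of our $n/3$ targets, either $a\in K$ or the petal meets $L^a$, and the same holds for $b$. Each such target yields an $a$--$b$ walk consisting of an $a$-link, a path in its petal, and a $b$-link, where an edge of the target replaces the link if $a$ or $b$ is in $K$. A vertex other than $a$ and $b$ lies on at most three of these walks. By Menger's Theorem,~\ref{sub:stage} holds.

\smallskip
Apply~\ref{sub:stage} for as long as possible. We end at a stage with $\cW\neq\emptyset$ and a family of $t$ internally disjoint $a$--$b$ paths in $H$, where $t=0$ or $t\geq3$, and
\[
|V(R)|+t\geq\log_5m-O(1).
\]
If $t\geq3$, then neither $a$ nor $b$ is a tripod.

Choose a target in $\cW$. Some $a$--$b$ path $P$ of $H$ passes through its edge, or its tripod, and meets the interiors of at most two paths of the family. To see this, take any $a$--$b$ path through the edge or tripod, follow it in both directions until it first meets $\{a,b\}$ or the family, and continue along the family. Discard the paths of the family whose interiors meet $P$. Let $R'$ be the union of $R$, $P$, and the remaining paths. It is admissible, and we are done if the target is an edge.

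Suppose then that the target is a claw at $w$. Write $P=a\dots xwy\dots b$, and let $z$ be the third neighbor of $w$. By shortening $P$ along $wz$ if necessary, we may assume that $z\notin V(P)$. By discarding one more path, we may assume that $z\notin V(R')$. Then $R'$ reaches $w$ unless $\{x,y\}$ is forbidden and $z$ has a neighbor $c\in V(R')-\{w,x,y\}$. By (c), the vertex $c$ lies on $P$ or in the interior of a remaining path $P'$.

If $c$ is on $P$, say before $x$, replace $P[c,w]$ by $czw$. The resulting graph avoids $x$. If $c$ is on $P'$, then, since $|K|\leq1$, we may assume that $y\neq b$. Replace $P$ and $P'$ by the single path formed by $P[a,w]$, $wzc$, and $P'[c,b]$. The resulting graph avoids $y$. In each case we have an admissible subgraph that uses an unforbidden pair at $w$, and so reaches $w$. It has at least $|V(R)|+t-4$ vertices.
\end{proof}

\section{Graphic flats in $3$-connected regular matroids}\label{sec:3con}

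Fix a star decomposition of the counterexample $M$ as in Lemma~\ref{lem:tidy}. We rule out the two possibilities for its center $J$ in turn.

\subsection{A cographic center}

\begin{lemma}\label{lem:cographic}
The center $J$ is graphic.
\end{lemma}

\begin{proof}
Otherwise $J=M^*(G)$, where $G$ is simple and $3$-connected and each $T_i$ is a vertex bond. Give the edges of $G$ their weights under $\omega$. Give the vertex with bond $T_i$ the weight $\omega(N_i-T_i)$, and give all other vertices weight zero. Take two cores and two classes of branches from Lemma~\ref{lem:cores}.

The edges inside the two cores form a union of cycles. So the remaining edges form a flat of $J$, which is the bond matroid of the graph obtained by contracting each core. The set $F$ of edges in the branches is a block of this graph, and hence is a $2$-connected flat of $J$. Each class has at least two edges, so the classes form a $2$-separation of $F$. Thus $F\cup p=X\cup Y$ as in Proposition~\ref{prop:sums}(i), where $X$ contains the edges of the first class and $Y$ those of the second.

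Let $F_i=\emptyset$ if $F\cap T_i=\emptyset$. Let $F_i$ be the rim of a wheel at $t$ in $N_i$ if $F\cap T_i=\{t\}$. Let $F_i=N_i$ if $T_i\subseteq F$. Each set $F\cap T_i$ lies in $X$ or in $Y$. Assign $F_i$ to $Y$ if $F\cap T_i\subseteq Y$, and to $X$ otherwise. Let $X^+$ be obtained from $X$ by adding the sets assigned to it and deleting the points outside $M\cup p$. Define $Y^+$ in the same way.

\begin{sublemma}\label{sub:lift}
The matroids $X^+$ and $Y^+$ are $2$-connected, and they span $X$ and $Y$, respectively.
\end{sublemma}

Every point of $X$ outside $M\cup p$ lies in a set $F_i$ assigned to $X$. Add these sets one at a time, and delete each such point when the last set containing it is added. We show that each step preserves $2$-connectivity. Let $Q$ be the current matroid. If $F_i$ is a rim, the step is a parallel connection or a $2$-sum.

Suppose that $F_i=N_i$. For $g\in Q-T_i$, take a smallest circuit $C$ of $Q$ that contains $g$ and meets $T_i$, say in $t$. Then $C$ spans no other point of $T_i$. For if it did, some point of $T_i$ would be a chord of $C$, and would lie in a smaller circuit with $g$. By Lemma~\ref{lem:tidy}(iii), the $2$-sum of $C$ and $(N_i-T_i)\cup t$ is $2$-connected. It contains $g$ and $N_i-T_i$, and it avoids $T_i$. Likewise, each undeleted point of $T_i$ forms a $2$-connected set with $N_i-T_i$. As $p$ is never deleted, the new matroid is $2$-connected. Finally, each deleted point is spanned by $F_i-T_i$. The same argument applies to $Y$, so~\ref{sub:lift} holds.

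\smallskip
By~\ref{sub:lift} and Lemma~\ref{lem:star}, the triple $(X^+,Y^+,p)$ is a split. If the vertex with bond $T_i$ lies in the second class, then $N_i-T_i\subseteq Y^+$. So the split has weight at least $1/40-\omega(p)>\eps$, contradicting Lemma~\ref{lem:split}.
\end{proof}

\subsection{A graphic center}\label{sec:graphic}
We now specify $\eps$. It is chosen so small that every $d>(2\eps)^{-1/2}$ satisfies
\[
d\geq\max\{2d_0,4\}\qquad\text{and}\qquad \tfrac14\log_5(d/2)-3\geq\tfrac15\log_5d .
\]

\begin{lemma}\label{lem:graphic}
The center $J$ is not graphic.
\end{lemma}

\begin{proof}
Suppose that $J=M(G_0)$, where $G_0$ is simple and $3$-connected. Form $G$ from $G_0$ by deleting the edges that are not in $M$ and adding, for each $i$, a tripod $w_i$ adjacent to the three vertices of $T_i$. Each deleted edge can be rerouted through a tripod, and deleting the edges of a triangle does not disconnect $G_0$. Hence $G$ is $2$-connected. Forbid a pair of neighbors of $w_i$ if the corresponding point of $T_i$ is not good in $N_i$. By Theorem~\ref{thm:cover}, at most one pair is forbidden for each tripod.

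Consider the edges in $(J\cap M)-e$, with their weights, and the tripods $w_i$, with weights $\omega(N_i-T_i)$. These weights sum to one, and $\sum_{d\geq1}1/(2d^2)<1$. So, for some $d$, there are $d$ of these objects of weight at least $1/(2d^2)$ each. All weights are less than $\eps$, so $d>(2\eps)^{-1/2}$. At least half of the $d$ objects are of the same kind. By Lemma~\ref{lem:tripods}, some admissible subgraph $R$ reaches one of them and has $|V(R)|-3\geq\frac15\log_5d$. As $A\geq5^{15}$,
\begin{equation}\label{eq:gain}
A^{|V(R)|-3}/(2d^2)\geq d/2\geq2 .
\end{equation}

Let $U=V(R)\cap V(G_0)$, and let $F_0$ be the edge set of $G_0[U]$. If $w_i\notin V(R)$, let $F_i=F_0\cap T_i$. If $w_i\in V(R)$, let $p_i$ be the edge of $T_i$ joining the two vertices to which $R$ joins $w_i$. In this case, let $F_i$ be a wheel at $p_i$ in $N_i$ if $T_i\subseteq F_0$, and the rim of such a wheel otherwise. Then $\Gamma=F_0\cup\dots\cup F_k$ is graphic, and $\Gamma\cap M$ is a flat of $M$.

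Replace the two edges of $R$ at each $w_i$ by the rim of $F_i$ with $p_i$ deleted. This gives a subdivision of $R$ inside $\Gamma\cap M$. Its closure is a $2$-connected graphic flat of $M$ that contains $e$ and has rank at least $|V(R)|-1$. If the object reached is an edge, then~\eqref{eq:gain} gives $\val(M,e)\geq2$, a contradiction.

So $R$ reaches a tripod $w_j$, by a path $xw_jy$, with third neighbor $z\notin U$. Put $p=p_j$ and $\Gamma'=\bigcup_{i\neq j}F_i$. Make the above replacements for $i\neq j$, and replace $xw_jy$ by the edge $p$. Let $X$ be the closure of the resulting graph in $\Gamma'\cap(M\cup p)$. Then $X$ is $2$-connected and graphic, it contains $e$ and $p$, and $r(X)\geq|V(R)|-2$.

\begin{sublemma}\label{sub:Y}
There is a split $(X,Y,p)$ of weight at least $\omega(N_j-T_j)/2$.
\end{sublemma}

If $p$ is good in $N_j$, let $Y$ be a flat witnessing this. Then $(\Gamma'\cup Y)\cap M$ is a flat of $M$ by Lemma~\ref{lem:star}.

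If $p$ is not good, let $Y=N_j\cap(M\cup p)$, which is $2$-connected by Lemma~\ref{lem:tidy}(iii). In this case, $z$ has no neighbor in $V(R)-\{w_j,x,y\}$. Apply Lemma~\ref{lem:star} to the edge set $F_0'$ of $G_0[U\cup z]$. Use $N_j$ in the $j$th leaf, use $F_i$ when $i\neq j$ and $w_i\in V(R)$, and use $F_0'\cap T_i$ otherwise. This is permitted, since $z$ is adjacent to no tripod of $R$ other than $w_j$. Every edge of $F_0'-F_0$ that belongs to $M$ lies in $T_j$. So again $(\Gamma'\cup Y)\cap M$ is a flat of $M$.

In both cases, $\spn{\Gamma'}\cap\spn Y=\spn p$, and so $(X\cup Y)\cap M$ is a flat of $M$. Thus~\ref{sub:Y} holds.

\smallskip
By~\ref{sub:Y} and~\eqref{eq:gain}, we have $A^{r(X)-1}\omega(Y-p)\geq1$. This contradicts Lemma~\ref{lem:split} with $F=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Lemmas~\ref{lem:cographic} and~\ref{lem:graphic} show that there is no counterexample.
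\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Give weight one to the elements of $X$ and weight zero to all others. By Theorem~\ref{thm:weighted}, some $2$-connected graphic flat $F$ contains $e$, meets $X$, and satisfies $A^{r(F)-1}\geq2|X|$.
\end{proof}

The lower bound uses the following property of the rank-$4$ nongraphic matroid $M^*(K_{3,3})$.

\begin{lemma}\label{lem:K33}
No $2$-connected graphic flat of $M^*(K_{3,3})$ contains a perfect matching of $K_{3,3}$.
\end{lemma}

\begin{proof}
The complement of a flat is a union of cycles of $K_{3,3}$, and the complement of a perfect matching is a $6$-cycle. So the only flats containing the matching are the matching itself, which is independent, and the whole matroid, which is not graphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a $2$-connected regular matroid of rank at least $A^k$. Apply Theorem~\ref{thm:rooted} to $\si(M)$, with $X$ consisting of all elements but one. The resulting flat has rank at least $k$, and restoring parallel elements keeps it $2$-connected and graphic. Hence $\rho(k)\leq A^k$.

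For the lower bound, let $D=\lfloor k/4\rfloor-1$. Take the tree that consists of the vertices within distance $D$ of a fixed vertex in the infinite cubic tree. It has $3\cdot2^D-2$ vertices. Label each vertex $v$ by a copy $K_v$ of $M^*(K_{3,3})$ with a distinguished perfect matching. For each edge $uv$, identify a distinguished element of $K_u$ with one of $K_v$, using each distinguished element at most once. Let $M$ be the resulting iterated parallel connection. Then $M$ is $2$-connected and cographic, and $r(M)=9\cdot2^D-5$.

Let $F$ be a $2$-connected graphic flat of $M$ of rank at least two. It is built from the flats $F_v=F\cap K_v$ by parallel connections and direct sums. Therefore each nonempty $F_v$ is $2$-connected and graphic, so $r(F_v)\leq3$. Moreover, the vertices $v$ with $r(F_v)\geq2$ form a subtree, $F$ contains the basepoints on all edges of this subtree, and $F$ is the union of the corresponding sets $F_v$. By Lemma~\ref{lem:K33}, the subtree has maximum degree at most two. It is thus a path with at most $2D+1$ vertices, and
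\[
r(F)\leq1+2(2D+1)<k .
\]
We conclude that $\rho(k)>9\cdot2^D-5\geq2^{D+2}>2^{k/4}$.
\end{proof}

Finally, let $\{e,f,g\}$ be a perfect matching of $K_{3,3}$, and take the parallel connection at $g$ of $M^*(K_{3,3})$ with any $2$-connected regular matroid. By Lemma~\ref{lem:K33}, a $2$-connected graphic flat containing $e$ and $f$ avoids $g$. It is therefore a proper flat of $M^*(K_{3,3})$, and has rank at most three. So, however large the matroid is, one cannot prescribe a second element in Theorem~\ref{thm:rooted} and retain a bound that grows with the rank.

\end{document}
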